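\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\title{A note on the smoothness equivalence problem\\ for subdivision schemes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision scheme with values in a manifold may be less smooth than the linear scheme on which it is modelled. For curves, Duchamp, Xie and Yu found a necessary and sufficient condition for no smoothness to be lost. We solve this problem in any number of variables and for every isotropic dilation matrix. If the linear scheme is stable and of class $C^k$, then the nonlinear one is of class $C^k$ if and only if finitely many explicit maps between jet bundles coincide. As an application we determine, for every stable mask with scalar dilation and every Riemannian manifold, which orders of smoothness the log-exp scheme inherits. In particular, log-exp surface schemes based on stable non-negative $C^3$ masks are never $C^3$ on a curved manifold. In contrast, stable box spline schemes built from geodesic midpoints inherit all their continuous derivatives.
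\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
A subdivision scheme refines data given on a grid by a local rule and, when iterated, produces a function of a continuous variable. Linear schemes are well understood \cite{CDM}. For data in a manifold, such as directions, rotations or positive definite matrices, the affine combinations have to be replaced by something nonlinear. One may use geodesic midpoints, or one may form the combination in the tangent space at one of the data points. The second recipe is the \emph{log-exp scheme} of Donoho and his collaborators \cite{RDSDS}.

The expectation that such a scheme is as smooth as its linear model became known as the \emph{smoothness equivalence conjecture}. It turned out to be true for some schemes and false for others, which raises the problem of telling the two kinds apart. Wallner and Dyn \cite{WD,Wallner} introduced \emph{proximity inequalities}, which are sufficient for smoothness equivalence. Their necessity was an open problem until Duchamp, Xie and Yu \cite{DXY16} settled it for binary schemes in one variable. For surfaces and for grids of higher dimension, as far as we know, only sufficient conditions have been available.

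\paragraph*{Goals}
We address two questions.
\begin{enumerate}
\item[(Q1)] When is a manifold-valued scheme in $s$ variables as smooth as its linear part?
\item[(Q2)] For which masks, manifolds and integers $k$ is the log-exp analogue of a linear $C^k$ scheme again of class $C^k$?
\end{enumerate}
We work on regular grids. As in \cite{DXY16}, the linear scheme is assumed to be stable, and the nonlinear rules are smooth and linearize to it at constant data. In this setting we answer both questions completely.

\paragraph*{Main results}
Sample a smooth map with mesh $t$ around the position of a new grid point and apply the corresponding rule. The outcome is smooth in $t$, also at $t=0$, and its $k$-jet there depends only on the $k$-jet of the map. We say that the scheme satisfies the \emph{sum rules of degree $k$} if all its rules produce the same $k$-jet (Definition~\ref{def:sum}).
\begin{itemize}
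\item Theorem~\ref{thm:main} answers (Q1). If the linear part is of class $C^k$, then $C^k$ smoothness, the sum rules of degree $k$ and the proximity inequalities of order $k$ are equivalent. When they hold, H\"older exponents $\theta<1$ of the $k$th derivatives are inherited as well.
\item Theorem~\ref{thm:logexp} answers (Q2). For $s\geq2$ and a non-flat manifold, the log-exp scheme is of class $C^k$ exactly when the central moments of the mask of orders $2,\dots,k-1$ vanish. For $s=1$ there are precisely three further cases.
\item Theorem~\ref{thm:box} shows that in stable box spline schemes arithmetic means can be replaced by geodesic midpoints without losing any continuous derivative.
\end{itemize}

\paragraph*{Literature}
The closest earlier work is \cite{DXY16}. There the failure of proximity is interpreted as a resonance in a finite-dimensional dynamical system, and a super-convergence property converts the resonance into a loss of smoothness. We do not use the dynamical system, but Step~2 of Lemma~\ref{lem:nec} plays the role of their super-convergence.

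The implication from proximity to smoothness is not new. For several variables see Grohs \cite{Grohs08,Grohs10}, and for general dilations see Weinmann \cite{Weinmann}. We include a proof along the usual lines because we need its estimates. The new part of Theorem~\ref{thm:main} is the converse, together with the description by sum rules.

Smoothness equivalence for interpolatory log-exp schemes is due to Xie and Yu \cite{XY} and, for multivariate data in Lie groups, to Grohs \cite{Grohs09}. For binary curve schemes, $C^3$ equivalence, $C^4$ equivalence under a dual symmetry of the mask, and obstructions caused by curvature are found in \cite{NY,DXY13,DXY16}. Repeated averaging in one variable is treated in \cite{DXY18}. Our description of Taylor coefficients by weights is taken from the theory of graded bundles \cite{GR,JR}.

\paragraph*{Organization of the paper}
Section~\ref{sec:prel} collects the linear theory and introduces the sum rules. Question (Q1) is treated in Section~\ref{sec:main}, question (Q2) in Section~\ref{sec:logexp}, and box splines in Section~\ref{sec:box}.

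\section{Preliminaries}\label{sec:prel}

\paragraph*{Grids and differences}
We fix an integer $s\times s$ matrix $A$ which is \emph{isotropic}: there are a Euclidean norm on $\R^s$ and a number $\rho>1$ with $|Ay|=\rho|y|$. The matrices $\rho^nA^{-n}$ are powers of one element of a compact group, so
\begin{equation}\label{eq:rec}
\rho^nA^{-n}\longrightarrow I\quad\text{along some sequence }n\to\infty .
\end{equation}
Let $\Gamma$ be a set of representatives of $\Z^s/A\Z^s$. A sequence is called \emph{periodic} if it is $A\Z^s$-periodic. The symbol $\|\cdot\|$ denotes the supremum norm, and $C$ is a constant which may change from line to line.

For $p:\Z^s\to\R^d$ and $v\in\Z^s$ put $(\nabla_vp)_\alpha=p_{\alpha+v}-p_\alpha$, and
\[
\Delta^\kappa=\nabla_{e_1}^{\kappa_1}\cdots\nabla_{e_s}^{\kappa_s},\qquad
|p|_j=\max_{|\kappa|=j}\|\Delta^\kappa p\| ,
\]
where $|\kappa|=\kappa_1+\dots+\kappa_s$. Thus $|p|_0=\|p\|$ and $|p|_{j+1}\leq2|p|_j$. Newton's formula reads
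\begin{equation}\label{eq:newton}
p_\beta=\sum_\kappa\binom{\beta-\beta_0}{\kappa}(\Delta^\kappa p)_{\beta_0}
\qquad(\beta\geq\beta_0\text{ componentwise}).
\end{equation}
It shows that, on a ball of fixed radius, $p$ differs from a polynomial of degree less than $j$ by at most $C|p|_j$. For functions on $\R^s$ we write $\delta_n^\kappa$ for the analogue of $\Delta^\kappa$ with the steps $A^{-n}e_i$.

\paragraph*{Linear schemes}
A \emph{linear scheme} is an operator
\[
(Tp)_\alpha=\sum_\beta a_{\alpha-A\beta}\,p_\beta ,
\]
where the real \emph{mask} $a$ has finite support and $\sum_\beta a_{\alpha-A\beta}=1$ for every $\alpha$. Its \emph{moment functionals}
\[
\cM_\alpha(g)=\sum_\beta a_{\alpha-A\beta}\,g(\beta-A^{-1}\alpha)
\]
are periodic in $\alpha$. We say that $T$ satisfies the \emph{sum rules of degree $k$} if all $\cM_\alpha$ agree on polynomials of degree at most $k$. These are often called the sum rules of order $k+1$.

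Put $\widehat a(\zeta)=|\det A|^{-1}\sum_\alpha a_\alpha e^{-i\alpha\cdot\zeta}$ and let $A^*$ be the transpose of $A$. By orthogonality of the characters of $\Z^s/A\Z^s$, the sum rules of degree $k$ are equivalent to
\begin{equation}\label{eq:symbol}
\partial^\kappa\widehat a(\zeta)=0\quad\text{for }|\kappa|\leq k,\quad
\zeta\in2\pi(A^*)^{-1}\Z^s\setminus2\pi\Z^s .
\end{equation}

\begin{definition}
The scheme $T$ is \emph{stable} if there is a continuous, compactly supported function $\phi$, its \emph{basic function}, such that
\[
\phi=\sum_\alpha a_\alpha\phi(A\cdot-\alpha),\qquad\sum_\alpha\phi(\cdot-\alpha)=1,
\]
and such that $\Phi p:=\sum_\alpha p_\alpha\phi(\cdot-\alpha)$ satisfies $\|p\|\leq C\|\Phi p\|$ for all bounded $p$.
\end{definition}

For a stable scheme we have $(\Phi T^np)\circ A^n=\Phi p$. Also $\delta_n^\kappa((\Phi q)\circ A^n)=(\Phi\Delta^\kappa q)\circ A^n$, and hence
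\begin{equation}\label{eq:stab}
|q|_j\leq C\max_{|\kappa|=j}\big\|\delta_n^\kappa\big((\Phi q)\circ A^n\big)\big\|
\end{equation}
for bounded $q$, with $C$ independent of $n$. The next lemma is classical \cite{CDM,Jia}. We recall its proof for completeness.

\begin{lemma}\label{lem:lin}
Let $T$ be stable with $\phi\in C^k$, and let $p$ be bounded.
\begin{enumerate}
\item[(a)] $T$ satisfies the sum rules of degree $k$. If $g$ is a polynomial of degree at most $j\leq k$, then $Tg-g\circ A^{-1}$ is a polynomial sequence of degree less than $j$.
\item[(b)] $|T^np|_j\leq C\rho^{-nj}|p|_j$ for $0\leq j\leq k$, and $|Tp|_{k+1}\leq C|p|_{k+1}$.
\item[(c)] $\|\partial^\kappa\Phi p\|\leq C|p|_j$ for $|\kappa|=j\leq k$. If $\phi\in C^{k,\theta}$ and $|\kappa|=k$, then the $\theta$-H\"older seminorm of $\partial^\kappa\Phi p$ is at most $C|p|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat\phi(A^*\xi)=\widehat a(\xi)\widehat\phi(\xi)$ and $\widehat\phi(0)=1$. For $\eta\in2\pi\Z^s\setminus\{0\}$ and small $\xi$, iteration and the periodicity of $\widehat a$ give
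\[
\widehat\phi\big(\eta+(A^*)^{-n}\xi\big)\,\widehat\phi(\xi)
=\widehat\phi\big((A^*)^n\eta+\xi\big)\,\widehat\phi\big((A^*)^{-n}\xi\big).
\]
By the Riemann--Lebesgue lemma the right side is $o(\rho^{-nk})$, uniformly in $\xi$. So all derivatives of $\widehat\phi$ of order at most $k$ vanish at $\eta$. Let $\zeta$ be as in \eqref{eq:symbol}. By stability $\Phi(e^{i\zeta\cdot\alpha})\neq0$, so $\widehat\phi(\zeta')\neq0$ for some $\zeta'\in\zeta+2\pi\Z^s$. The identity $\widehat a(\zeta+\xi)=\widehat\phi(A^*\zeta'+A^*\xi)/\widehat\phi(\zeta'+\xi)$ now yields \eqref{eq:symbol}. The rest of (a) follows from $(Tg)_\alpha=\cM_\alpha(g(A^{-1}\alpha+\cdot))$ and $\cM_\alpha(1)=1$.

With $\|p\|$ on the right, the first estimate in (b) follows from \eqref{eq:stab} and the other estimates are clear. Each quantity to be estimated, taken at one point or at two points at distance at most $1$, depends linearly on the values of $p$ in a ball whose radius is independent of $n$. In view of \eqref{eq:newton}, it remains to see that it vanishes on polynomials $g$ of degree less than the relevant order $j$. For (b) this follows from (a). For (c), part (a) gives $\delta_n^\kappa\Phi g=0$ for $|\kappa|=j$ and all $n$, and then $\partial^\kappa\Phi g=0$ by \eqref{eq:rec}.
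\end{proof}

\paragraph*{Schemes on manifolds}
Let $M$ be a smooth manifold of dimension $d$.

\begin{definition}
A \emph{scheme on $M$ with linear part $T$} is an operator
\[
(Sp)_{A\alpha+\varepsilon}=q_\varepsilon\big((p_{\alpha+\beta})_{\beta\in K}\big),
\qquad\alpha\in\Z^s,\ \varepsilon\in\Gamma .
\]
Here $K\subset\Z^s$ is finite, and each $q_\varepsilon$ is a smooth map from a neighbourhood of the diagonal of $M^K$ to $M$. We require that $q_\varepsilon(x,\dots,x)=x$ and that the differential of $q_\varepsilon$ at $(x,\dots,x)$ is $(v_\beta)\mapsto\sum_\beta a_{\varepsilon-A\beta}v_\beta$.

The scheme is \emph{of class $C^k$} if every point has a neighbourhood $U$ with the following property. For each $p:\Z^s\to U$ all iterates $S^np$ are defined, and there is a $C^k$ map $F:\R^s\to M$, the \emph{limit} of $p$, such that the distance from $(S^np)_\alpha$ to $F(A^{-n}\alpha)$ tends to zero uniformly in $\alpha$. The class $C^{k,\theta}$ is defined in the same way.
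\end{definition}

The limit over a bounded set depends on finitely many data. So this is the usual requirement that all sufficiently dense data in a compact set have $C^k$ limits.

\paragraph*{Weights and sum rules}
For a smooth germ $f:(\R^s,0)\to M$ and $\alpha\in\Z^s$ consider the curve
\[
\gamma_\alpha[f](t)=(Sp)_\alpha,\qquad\text{where }p_\beta=f\big(t(\beta-A^{-1}\alpha)\big).
\]
It is smooth near $t=0$ and periodic in $\alpha$, and its $k$-jet at $0$ depends only on the $k$-jet of $f$.

\begin{definition}\label{def:sum}
The scheme $S$ satisfies the \emph{sum rules of degree $k$} if, for every $f$, the $k$-jet of $\gamma_\alpha[f]$ at $t=0$ does not depend on $\alpha$.
\end{definition}

No coordinates enter this definition. For a linear scheme $\gamma_\alpha[f](t)=\cM_\alpha(f(t\,\cdot))$, so it agrees with the previous one.

In a chart, let $Q_{\alpha,i}(f)$ be the coefficient of $t^i$ in the Taylor expansion of $\gamma_\alpha[f]$. The monoid $(\R,\cdot)$ acts on jets by $f\mapsto f(\lambda\,\cdot)$, and $\gamma_\alpha[f(\lambda\,\cdot)](t)=\gamma_\alpha[f](\lambda t)$. As with any Taylor coefficient at zero of such an action (cf.\ \cite[Section~5]{JR}), $Q_{\alpha,i}$ is homogeneous of weight $i$. A smooth homogeneous function is a weighted homogeneous polynomial \cite{GR}. Thus $Q_{\alpha,i}$ is a polynomial of weight $i$ in the derivatives $\partial^\kappa f(0)$, $\kappa\neq0$, where $\partial^\kappa f(0)$ has weight $|\kappa|$, and its coefficients are smooth in $f(0)$. This can also be read off from the chain rule. The sum rules of degree $k$ are therefore finitely many identities between the derivatives of the $q_\varepsilon$ on the diagonal.

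If $f_t(y)$ is smooth in $(t,y)$ and $p_\beta=f_t(t\beta)$, then Taylor's formula with parameters gives, for fixed $\alpha$,
\begin{equation}\label{eq:family}
(Sp)_\alpha=\sum_{i=0}^kt^i\,Q_{\alpha,i}\big(f_t(tA^{-1}\alpha+\cdot)\big)+O(t^{k+1}).
\end{equation}

\section{On the smoothness of schemes in several variables}\label{sec:main}

\paragraph*{The criterion}
Fix a chart centred at a point of $M$. Let $B\subset\R^d$ be a closed ball about $0$, so small that every $q_\varepsilon$ is defined near $B^K$ and maps $B^K$ into the chart. For data in $B$ put $E=S-T$. For $w\geq2$ let
\[
\Omega_w(p)=\sum|p|_{i_1}\cdots|p|_{i_r},
\]
the sum being taken over all $r\geq2$ and all positive integers with $i_1+\dots+i_r=w$. The \emph{proximity inequalities of order $k$} are
\begin{equation}\label{eq:prox}
|Ep|_{j-1}\leq C\,\Omega_{j+1}(p)\qquad\text{for }1\leq j\leq k\text{ and all }p:\Z^s\to B .
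\end{equation}
The one with $j=1$, namely $\|Ep\|\leq C|p|_1^2$, always holds, because the rules of $E$ vanish on the diagonal together with their differentials.

\begin{theorem}\label{thm:main}
Let $S$ be a scheme on $M$ whose linear part is stable, with basic function $\phi\in C^k$, $k\geq1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is of class $C^k$;
\item[(ii)] $S$ satisfies the sum rules of degree $k$;
\item[(iii)] around every point, in some chart (equivalently, in every chart), the proximity inequalities of order $k$ hold.
\end{enumerate}
If these conditions hold and $\phi\in C^{k,\theta}$ with $0<\theta<1$, then $S$ is of class $C^{k,\theta}$.
\end{theorem}

The proof rests on three lemmas. Let $P_{\alpha,i}$ be the difference of the polynomials $Q_{\alpha,i}$ of $S$ and of $T$. Since the rules of $E$ vanish to second order on the diagonal, each monomial of $P_{\alpha,i}$ has at least two factors $\partial^\kappa f(0)$, $\kappa\neq0$. Hence $P_{\alpha,0}=P_{\alpha,1}=0$, and $P_{\alpha,i}$ involves only derivatives of order less than $i$. For a family of vectors $u=(u_\kappa)$ we write $P_k(u)$ for the periodic sequence $\alpha\mapsto P_{\alpha,k}$ evaluated at $\partial^\kappa f(0)=u_\kappa$.

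\paragraph*{From samples to arbitrary data}
The sum rules concern samples of smooth maps. The first lemma shows that they control all data, and it isolates the leading term when they fail.

\begin{lemma}\label{lem:lead}
Let $k\geq2$, and let $S$ and $T$ satisfy the sum rules of degree $k-1$. Let $D$ run over finitely many operators $\nabla_{v_1}\cdots\nabla_{v_l}$ with $l\geq k-1$. There is $\beta_0\in\Z^s$ such that, for all $p:\Z^s\to B$ and $\varepsilon\in\Gamma$,
\begin{equation}\label{eq:lead}
\big|(DEp)_\varepsilon-(DP_k(u))_\varepsilon\big|\leq C\,\Omega_{k+1}(p),
\qquad\text{where }u_\kappa=(\Delta^\kappa p)_{\beta_0}.
\end{equation}
In particular $\|DEp\|\leq C\,\Omega_{k+1}(p)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ and $T$ satisfy the sum rules of degree $k$;
\item[(b)] one of the steps $v_i$ lies in $A\Z^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
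The vectors $(DEp)_\varepsilon$ depend only on the values of $p$ on a cube $\beta_0+\{0,\dots,L\}^s$, where we take $L\geq k$. By \eqref{eq:newton}, the $u_\kappa$ with $\kappa\in\{0,\dots,L\}^s$ are linear coordinates for these values. Write $u=(u_0,u')$ and
\[
H(u)=(DEp)_\varepsilon-(DP_k(u))_\varepsilon .
\]
This is a smooth function, and its Taylor series in $u'$ at $u'=0$ has no constant or linear terms.

We claim that this series has no monomials of weight at most $k$. The data with coordinates $t^{|\kappa|}u_\kappa$ are $p_\beta=f_t(t\beta)$, where
\[
f_t(y)=\sum_\kappa t^{|\kappa|}\binom{y/t-\beta_0}{\kappa}u_\kappa .
\]
This is a polynomial in $(t,y)$, and $f_0(y)=\sum_\kappa u_\kappa y^\kappa/\kappa!$. Apply \eqref{eq:family} to $S$ and to $T$. For $i<k$ the polynomial $P_{\alpha,i}$ is independent of $\alpha$, and it is zero for $i\leq1$. Therefore
\[
(Ep)_\alpha=t^2G(t,t\alpha)+t^kP_k(u)_\alpha+O(t^{k+1})
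\]
with a single smooth function $G$. The operator $D$ turns the first term into $O(t^{2+l})$, and $2+l\geq k+1$. So $H\big((t^{|\kappa|}u_\kappa)_\kappa\big)=O(t^{k+1})$, which proves the claim.

Now expand $H$ in $u'$ up to degree $k$. As $B$ is convex and compact, the remainder is at most $C|u'|^{k+1}\leq C|p|_1^{k+1}$. Each surviving monomial has between $2$ and $k$ factors and weight at least $k+1$. Using $|u_\kappa|\leq|p|_{|\kappa|}$ and $|p|_{j+1}\leq2|p|_j$, we can lower its weight to exactly $k+1$ and bound it by $C\Omega_{k+1}(p)$. This proves \eqref{eq:lead}.

In case (a) the sequence $P_k(u)$ is constant, and in case (b) it is annihilated by $\nabla_{v_i}$. So $DP_k(u)=0$. A translation of $p$ by $\beta$ translates $Ep$ by $A\beta$, so the bound holds at every index.
\end{proof}

\paragraph*{Decay of differences}
We write $p^n=S^np$ and $F_n=(\Phi p^n)\circ A^n$. As long as the iterates stay in $B$,
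\begin{equation}\label{eq:duh}
p^n=T^np+\sum_{m<n}T^{n-1-m}Ep^m,\qquad
F_{n+1}-F_n=(\Phi Ep^n)\circ A^{n+1}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $T$ be stable with $\phi\in C^l$, $l\geq1$, and let the proximity inequalities of order $l$ hold. There is $\delta>0$ such that for $\|p\|\leq\delta$ all $p^n$ lie in $B$, and the $F_n$ converge uniformly to the limit of $p$. Suppose in addition that $|p|_j\leq\Lambda\tau^j$ for $1\leq j\leq l$, where $0<\tau\leq1$, and put $h_n=\tau\rho^{-n}$. Then
\begin{equation}\label{eq:decay}
|p^n|_j\leq Ch_n^j\quad(1\leq j\leq l),\qquad
|Ep^n|_j\leq Ch_n^{j+1}\quad(0\leq j\leq l),
\end{equation}
where $C$ may depend on $\Lambda$ but not on $\tau$ or $n$.
\end{lemma}

\begin{proof}
Put $x_n=\rho^n|p^n|_1$. If $p^0,\dots,p^{n-1}$ lie in $B$, then \eqref{eq:duh} and Lemma~\ref{lem:lin}(b) give
\[
x_n\leq C_0x_0+C_0\sum_{m<n}\rho^{-m}x_m^2,\qquad
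\|p^n\|\leq C_0\|p\|+C_0\sum_{m<n}\rho^{-2m}x_m^2 .
\]
We have $x_0\leq2\delta$. For small $\delta$ it follows by induction that $x_n\leq2C_0x_0$ and that $p^n$ lies in $B$. Hence $\|F_{n+1}-F_n\|\leq C\rho^{-2n}$. Since $|F_n(A^{-n}\alpha)-p^n_\alpha|\leq C|p^n|_1$, the function $\lim F_n$ is the limit of $p$.

This also proves the first estimate in \eqref{eq:decay} for $j=1$. Assume it for all orders below $j$, where $2\leq j\leq l$. By \eqref{eq:prox},
\[
|Ep^n|_j\leq C\,\Omega_{j+1}(p^n)\leq C\big(h_n|p^n|_j+h_n^{j+1}\big).
\]
So the numbers $z_n=1+h_n^{-j}|p^n|_j$ satisfy $z_n\leq C+C\sum_{m<n}h_mz_m$, by \eqref{eq:duh} and Lemma~\ref{lem:lin}(b). As $\sum h_m\leq\rho/(\rho-1)$, Gronwall's inequality bounds them. The second estimate in \eqref{eq:decay} follows from the first one and \eqref{eq:prox}.
\end{proof}

\paragraph*{Breakdown of smoothness}
The last lemma exhibits explicit data with non-smooth limits.

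\begin{lemma}\label{lem:nec}
Let $T$ be stable with $\phi\in C^k$, $k\geq2$, and let $S$ satisfy the sum rules of degree $k-1$. Let $f:\R^s\to\R^d$ be smooth and compactly supported, with $\|f\|\leq\delta$. Suppose that $P_{\varepsilon,k}(f)\neq P_{\varepsilon',k}(f)$ for some $\varepsilon,\varepsilon'\in\Gamma$. Then, for all sufficiently small $\tau>0$, the limit of the data $p_\beta=f(\tau\beta)$ is not of class $C^k$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:lin}(a) and~\ref{lem:lead}(a), the proximity inequalities of order $k-1$ hold. So \eqref{eq:decay} holds with $l=k-1$. In particular $|Ep^n|_k\leq Ch_n^k$, and \eqref{eq:duh} gives $|p^n|_k\leq C(n+1)h_n^k$. Therefore
\begin{equation}\label{eq:omega}
\Omega_{k+1}(p^n)\leq C(n+1)h_n^{k+1}.
\end{equation}

\emph{Step 1: the iterates stay close to samples of $f$.} Put $f^n_\alpha=f(\tau A^{-n}\alpha)$ and let $0\leq j\leq k-1$. Lemma~\ref{lem:lin}(a), applied to Taylor polynomials of $f$ of degree $j$, gives $|Tf^m-f^{m+1}|_j\leq Ch_m^{j+1}$. We have
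\[
p^n-f^n=\sum_{m<n}T^{n-1-m}\big(Ep^m+Tf^m-f^{m+1}\big),
\]
and so, with $C$ independent of $\tau$ and $n$,
\begin{equation}\label{eq:close}
|p^n-f^n|_j\leq Ch_n^j\sum_{m<n}h_m\leq C\tau h_n^j .
\end{equation}

\emph{Step 2: a smooth limit forces fast decay.} Fix $\tau$ and suppose that the limit $F$ is of class $C^k$. We show that
\begin{equation}\label{eq:fast}
|p^n|_{k+1}=o(\rho^{-nk}).
\end{equation}
Let $|\kappa|=k+1$. Since $F$ has compact support, $\|\delta_n^\kappa F\|=o(\rho^{-nk})$.

Let $m\geq n$. By \eqref{eq:duh}, applying $\delta_n^\kappa$ to $F_{m+1}-F_m$ amounts to taking $k+1$ differences of $Ep^m$ with steps $A(A^{m-n}e_i)$. Each of these differences is a signed sum of at most $C\rho^{m-n}$ translates of the operators $\nabla_{Ae_1},\dots,\nabla_{Ae_s}$. We expand $k-1$ of them in this way and bound each of the other two by the factor $2$. Lemma~\ref{lem:lead}(b) and \eqref{eq:omega} give
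\[
\|\delta_n^\kappa(F-F_n)\|\leq C\sum_{m\geq n}\rho^{(m-n)(k-1)}(m+1)\rho^{-m(k+1)}
\leq C(n+1)\rho^{-n(k+1)} .
\]
Hence $\|\delta_n^\kappa F_n\|=o(\rho^{-nk})$, and \eqref{eq:fast} follows from \eqref{eq:stab}.

\emph{Step 3: fast decay forces the sum rule.} Since $Ep^n=p^{n+1}-Tp^n$, estimate \eqref{eq:fast} and Lemma~\ref{lem:lin}(b) give $|Ep^n|_{k+1}=o(\rho^{-nk})$. Apply \eqref{eq:lead} to the operators $\Delta^\kappa$ with $|\kappa|=k+1$. Writing $u^n$ for the family of differences of $p^n$ at $\beta_0$ and using \eqref{eq:omega}, we get
\[
|P_k(u^n)|_{k+1}=o(\rho^{-nk}).
\]
A periodic polynomial sequence is constant. So $|\cdot|_{k+1}$ is a norm on the finite-dimensional space of periodic sequences modulo constants. Put $\Theta=P_{\varepsilon,k}-P_{\varepsilon',k}$. Then $\Theta(u^n)=o(h_n^k)$, and homogeneity gives
\[
\Theta\big((h_n^{-|\kappa|}u^n_\kappa)_\kappa\big)\longrightarrow0 .
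\]

Only the entries with $|\kappa|\leq k-1$ occur in $\Theta$. By \eqref{eq:close} they differ by at most $C\tau$ from $h_n^{-|\kappa|}(\Delta^\kappa f^n)_{\beta_0}$, which tends to $\partial^\kappa f(0)$ along the sequence in \eqref{eq:rec}. Since $\Theta$ is locally Lipschitz, $|\Theta(f)|\leq C\tau$ with $C$ independent of $\tau$. As $\Theta(f)\neq0$, this is impossible for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:lin}(a) and~\ref{lem:lead}(a), condition (ii) implies (iii) in every chart.

Assume (iii) in some chart, and let $\|p\|\leq\delta$. Lemma~\ref{lem:decay} applies with $l=k$ and $\tau=1$. By \eqref{eq:duh} and Lemma~\ref{lem:lin}(c), for $|\kappa|=j\leq k$,
\[
\|\partial^\kappa(F_{n+1}-F_n)\|\leq C\rho^{nj}|Ep^n|_j\leq C\rho^{-n}.
\]
Hence the limit is of class $C^k$. If $\phi\in C^{k,\theta}$ and $|\kappa|=k$, the $\theta$-H\"older seminorms of the same functions are at most $C\rho^{-n(1-\theta)}$. These bounds are summable, so the limit is of class $C^{k,\theta}$.

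We deduce (ii) from (i) by induction on $k$. The sum rules of degree $1$ hold because $T$ satisfies them and $P_{\alpha,0}=P_{\alpha,1}=0$. Let $k\geq2$. By induction $S$ satisfies the sum rules of degree $k-1$. If those of degree $k$ fail for some jet, centre the chart at its target. As $T$ satisfies the sum rules of degree $k$, the values of the $P_{\varepsilon,k}$ on this jet are not all equal. The jet is represented by compactly supported maps of arbitrarily small supremum norm, so Lemma~\ref{lem:nec} contradicts (i).
\end{proof}

The theorem also measures how much smoothness is lost.

\begin{corollary}\label{cor:exact}
Let $T$ be stable with $\phi\in C^{j+1}$, $j\geq1$. If $S$ satisfies the sum rules of degree $j$ but not those of degree $j+1$, then $S$ is of class $C^{j,\theta}$ for every $\theta<1$ and is not of class $C^{j+1}$.
\end{corollary}

\section{On the log-exp scheme}\label{sec:logexp}

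\paragraph*{The classification}
In this section $A=NI$ with an integer $N\geq2$, and $M$ is a Riemannian manifold. Choose a map $\iota:\Z^s\to\Z^s$ with $\iota(\alpha+N\beta)=\iota(\alpha)+\beta$, for instance $\iota(\alpha)=\lfloor\alpha/N\rfloor$. The \emph{log-exp scheme} is
\[
(Sp)_\alpha=\exp_b\Big(\sum_\beta a_{\alpha-N\beta}\log_bp_\beta\Big),\qquad b=p_{\iota(\alpha)},
\]
where $\log_b$ is the local inverse of $\exp_b$. Its linear part is $T$.

The \emph{offsets} $c_\alpha=\iota(\alpha)-\alpha/N$ are periodic, and they are distinct for distinct classes of $\alpha$. Their differences span $\R^s$, because the matrix with columns $N(c_0-c_{e_i})$ is congruent to $I$ modulo $N$. In terms of the offsets,
\begin{equation}\label{eq:curve}
\gamma_\alpha[f](t)=\exp_b\cM_\alpha\big(\log_bf(t\,\cdot)\big),\qquad b=f(tc_\alpha).
\end{equation}

Throughout, $T$ is stable with $\phi\in C^k$, $k\geq1$. We write $\cM$ for the common restriction of the $\cM_\alpha$ to polynomials of degree at most $k$, and $y_0=\cM(y)\in\R^s$ for its barycentre. If $M$ is flat, then $S=T$ in normal coordinates and there is nothing to prove.

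\begin{theorem}\label{thm:logexp}
Suppose that $M$ is not flat. The log-exp scheme is of class $C^k$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cM(g)=g(y_0)$ for all polynomials $g$ of degree at most $k-1$;
\item[(b)] $s=1$ and $k=3$;
\item[(c)] $s=1$, $N=2$, $k=4$ and $\cM\big((y-y_0)(y-c_0)(y-c_1)\big)=0$;
\item[(d)] $s=1$, $N=2$ and $\cM(g)=0$ for all polynomials $g$ of degree at most $k-1$ vanishing at $c_0$ and $c_1$.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. We use normal coordinates centred at $f(0)$. Let $R$ be the curvature tensor there, with the sign for which $\langle R(v,u)u,v\rangle$ is the sectional curvature of an orthonormal pair. The metric is $\langle v,w\rangle-\frac13\langle R(v,x)x,w\rangle+O(|x|^3)$, so the geodesic equation begins with $\ddot x=-\frac23R(x,\dot x)\dot x$. Up to terms of total order at least $4$, it follows that
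\begin{equation}\label{eq:explog}
\exp_bw=b+w-\tfrac13R(b,w)w,\qquad
\log_bx=x-b+\tfrac13R(b,x)(x-b).
\end{equation}

Let $\cN$ be a finite linear combination of point evaluations with $\cN(1)=1$. We call $\cN$ \emph{neutral} if the curve \eqref{eq:curve}, with $\cN$ in place of $\cM_\alpha$, is independent of $\alpha$ for every $f$. Evaluation at $y_0$ is neutral, since the curve is then $f(ty_0)$. If $s=1$ and $N=2$, the functional $g\mapsto(1-\lambda)g(c_0)+\lambda g(c_1)$ is neutral as well. Indeed, both base points give the point with parameter $\lambda$ on the geodesic from $f(tc_0)$ to $f(tc_1)$.

\begin{lemma}\label{lem:neutral}
Let $2\leq r\leq k$, and let $\cM$ agree with a neutral functional $\cN$ on polynomials of degree less than $r$. Then $S$ satisfies the sum rules of degree $r$. Assume further that $r<k$, that $\cM\neq\cN$ in degree $r$, that $M$ is not flat and that $(s,r)\neq(1,2)$. Then the sum rules of degree $r+1$ fail.
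\end{lemma}

\begin{proof}
Put $\ell=\cM-\cN$, and let $[g]_i$ denote the Taylor term of degree $i$ of $g$ at $0$. As $\log_0x=x$, for $b=f(tc_\alpha)$ we have
\[
\log_bf=f-b+t\,W(df_0c_\alpha,f)+O(t^2),
\]
with a smooth remainder. Here $W(v,x)$ is linear in $v$, and $W(v,x)=\frac13R(v,x)x+O(|v||x|^3)$ by \eqref{eq:explog}. Moreover, the differential of $\exp_b$ at vectors of size $O(t)$ is $I+O(t^2)$. So $\gamma_\alpha[f]$ differs from the curve given by $\cN$ by $t^r\ell([f]_r)+O(t^{r+1})$. This proves the first assertion. If $r<k$, the difference is, more precisely,
\[
t^r\ell([f]_r)+t^{r+1}\Big(\ell([f]_{r+1})+\ell\big([W(df_0c_\alpha,f)]_r\big)\Big)+O(t^{r+2}).
\]

Suppose that the sum rules of degree $r+1$ hold. The differences of the offsets span $\R^s$, so $\ell([W(df_0c,f)]_r)=0$ for all $c\in\R^s$ and all $f$. The part cubic in $f$ gives
\[
\ell\big([R(df_0c,f)f]_r\big)=0 .
\]
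Choose a point and vectors $u,v$ with $\langle R(v,u)u,v\rangle\neq0$. Then also $R(v,u)v\neq0$. Take $f=g_1v+g_2u$, where $g_1$ is a linear form with $g_1(c)=1$, and $g_2$ is a homogeneous polynomial of degree $r-1$ with $(dg_2)_0c=0$. Then
\[
R(df_0c,f)f=g_1g_2\,R(v,u)v+g_2^2\,R(v,u)u .
\]

If $r\geq3$, then $g_1\neq0$ and $g_2$ can be chosen freely, and $g_2^2$ has degree greater than $r$. So $\ell(g_1g_2)=0$. If $r=2$ and $s\geq2$, every linear form $g_2$ can be used, with $c\neq0$ in its kernel. The inner product with $v$ then gives $\ell(g_2^2)=0$. In both cases $\ell$ vanishes in degree $r$, contrary to the assumption.
\end{proof}

The pair $(s,r)=(1,2)$ needs a separate computation.

\begin{lemma}\label{lem:curves}
Let $s=1$ and let $M$ be non-flat. If {\rm(b)} or {\rm(c)} holds, then $S$ satisfies the sum rules of degree $k$. Conversely, suppose that $S$ satisfies them, that $k\geq4$ and that $\cM((y-y_0)^2)\neq0$. Then $N=2$, and $\omega=(y-c_0)(y-c_1)$ satisfies $\cM((y-y_0)\omega)=0$. If $k\geq5$, then also $\cM(\omega)=0$.
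\end{lemma}

\begin{proof}
Translating all offsets and all nodes of the $\cM_\alpha$ by $-y_0$ amounts to replacing $f$ in \eqref{eq:curve} by the family $f(\cdot-ty_0)$. By Taylor's formula with parameters, this does not affect the validity of the sum rules. So we may assume that $y_0=0$. Put $m_j=\cM(y^j)$, and let $\sum_{i\geq1}f_iy^i$ be the Taylor series of $f$.

For weights $\lambda_\beta$ with sum $1$ and $\bar x=\sum\lambda_\beta x_\beta$, formulas \eqref{eq:explog} give
\[
\exp_b\Big(\sum\lambda_\beta\log_bx_\beta\Big)
=\bar x+\tfrac13\Big(\sum\lambda_\beta R(b,x_\beta)x_\beta-R(b,\bar x)\bar x\Big)
\]
up to terms of order at least $4$. Let $w\leq k$ and regard $Q_{\alpha,w}$ as a polynomial in the $f_i$. Its linear part is $m_wf_w$ and it has no quadratic part. With $c=c_\alpha$, its cubic part is one third of
\[
\sum_{\substack{i+j+l=w\\ i,j,l\geq1}}c^i(m_{j+l}-m_jm_l)\,R(f_i,f_j)f_l .
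\]
Since $m_1=0$, this sum is zero for $w\leq3$, and it equals
\begin{align*}
&(m_2c^2-m_3c)\,R(f_2,f_1)f_1&&\text{for }w=4,\\
&(m_2c^3-m_4c)\,R(f_3,f_1)f_1+\big(m_3c^2-(m_4-m_2^2)c\big)R(f_2,f_1)f_2&&\text{for }w=5.
\end{align*}
For $w\leq4$ the only other possible term is quartic in $f_1$. It vanishes, because for the geodesic $f(y)=f_1y$ the curve \eqref{eq:curve} is identically zero.

This settles case (b). It also shows that the sum rules of degree $4$ hold exactly when $m_2c^2-m_3c$ takes the same value at all $N$ offsets. For $N=2$ this means $m_3=m_2(c_0+c_1)$, that is, $\cM(y\omega)=0$. For $N\geq3$ and $m_2\neq0$ it is impossible.

Finally let $k\geq5$. Taking $f_2=0$, and then $f_3=0$, we see that both coefficients in weight $5$ take equal values at $c_0$ and $c_1$. Thus
\[
m_4=m_2(c_0^2+c_0c_1+c_1^2),\qquad m_4-m_2^2=m_3(c_0+c_1)=m_2(c_0+c_1)^2 .
\]
Subtracting gives $m_2^2=-m_2c_0c_1$. Hence $\cM(\omega)=m_2+c_0c_1=0$.
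\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logexp}]
By Theorem~\ref{thm:main} we have to decide when the sum rules of degree $k$ hold. For $k=1$ they always do, and so does (a). Let $k\geq2$. If $s=1$ and $N=2$, let $\cN_2$ be the neutral functional supported in $\{c_0,c_1\}$ with barycentre $y_0$. Condition (d) says that $\cM=\cN_2$ in degrees less than $k$. So (a) and (d) are sufficient by Lemma~\ref{lem:neutral} with $r=k$, while (b) and (c) are sufficient by Lemma~\ref{lem:curves}.

Conversely, let the sum rules of degree $k$ hold and let (a) fail. The least degree $r$ in which $\cM$ differs from evaluation at $y_0$ satisfies $2\leq r<k$. Lemma~\ref{lem:neutral} forces $s=1$ and $r=2$. If $k=3$ we are in case (b), and if $k=4$ Lemma~\ref{lem:curves} gives (c). If $k\geq5$, the same lemma gives $N=2$ and $\cM=\cN_2$ in degrees at most $2$. A first disagreement of $\cM$ and $\cN_2$ in a degree between $3$ and $k-1$ is excluded by Lemma~\ref{lem:neutral}. So (d) holds.
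\end{proof}

\begin{example}
For an interpolatory mask, $\cM_0$ is evaluation at $0$. Thus (a) holds, in agreement with \cite{XY,Grohs09}.
\end{example}

\begin{example}\label{ex:positive}
Let $s\geq2$ and $k\geq3$, and let the mask be non-negative. The $\cM_\varepsilon$, $\varepsilon\in\Gamma$, are probability measures with disjoint supports, the same barycentre and the same covariance. This covariance therefore cannot vanish. By Corollary~\ref{cor:exact}, on every non-flat manifold the log-exp scheme is of class $C^{2,\theta}$ for all $\theta<1$ but not of class $C^3$. For instance, on the round sphere the quartic B-spline mask gives a $C^3$ curve scheme, while its tensor square does not give a $C^3$ surface scheme.
\end{example}

\section{On box spline schemes built from midpoints}\label{sec:box}

\paragraph*{Repeated averaging}
For box splines the loss seen in Example~\ref{ex:positive} can be avoided. Let $A=2I$. Let $\mu$ be a smooth map from a neighbourhood of the diagonal of $M\times M$ to $M$ with $\mu(x,x)=x$ and $\mu(x,x')=\mu(x',x)$, such as the geodesic midpoint. Let $v_1,\dots,v_L\in\Z^s$, with $v_i=e_i$ for $i\leq s$. Define $Sp=p^{(L)}$ by
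\[
p^{(s)}_\alpha=p_{\lfloor\alpha/2\rfloor},\qquad
p^{(i)}_\alpha=\mu\big(p^{(i-1)}_\alpha,\,p^{(i-1)}_{\alpha-v_i}\big)\quad(s<i\leq L).
\]
The linear part $T$ has $\widehat a(\zeta)=\prod_l\frac12(1+e^{-iv_l\cdot\zeta})$ and generates the box spline with directions $v_l$. It is stable when this spline is continuous and every basis of $\R^s$ chosen among the $v_l$ has determinant $\pm1$ \cite{BHR}. This includes the continuous tensor product B-splines and three-direction box splines.

\begin{theorem}\label{thm:box}
Let $T$ be stable and let the box spline be of class $C^k$, $k\geq1$. Then $S$ is of class $C^k$. The same holds for $C^{k,\theta}$ with $0<\theta<1$.
\end{theorem}

\begin{proof}
For a character $\chi$ of $\Z^s/2\Z^s$, let $w_i(\chi)$ be the number of indices $l\leq i$ with $\chi(v_l)=-1$. The order of vanishing of $\widehat a$ at the point corresponding to $\chi$ is $w_L(\chi)$. By Lemma~\ref{lem:lin}(a) and \eqref{eq:symbol},
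\begin{equation}\label{eq:hamming}
w_L(\chi)>k\qquad\text{for }\chi\neq1 .
\end{equation}

For $i\geq s$, let $\cA_i$ be the set of formal series $\sum_jt^jG_j(\alpha,y)$ in which $G_j$ is a combination of the characters with $w_i(\chi)\leq j$, with coefficients smooth in $y$ near $0$. Since $w_i(\chi\chi')\leq w_i(\chi)+w_i(\chi')$, this is an algebra. Its constant terms do not depend on $\alpha$, so by Taylor's formula it is closed under substitution into smooth functions. Also $t\cA_{i-1}\subset\cA_i$ for $i>s$.

Work in a chart. Let $G^{(i)}(\alpha,t,y)$ be the entry $p^{(i)}_\alpha$ for the data $p_\beta=f(y+t(\beta-\alpha/2))$. We claim that the components of its Taylor series in $t$ lie in $\cA_i$. For $i=s$ it equals $f(y-t\varepsilon/2)$, where $\varepsilon_l=(1-(-1)^{\alpha_l})/2$. As $t\varepsilon_l\in\cA_s$, the claim holds.

Suppose that it holds for $G=G^{(i-1)}$. We have $G^{(i)}=\mu(G,G')$, where
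\[
G'(\alpha,t,y)=G(\alpha-v_i,\,t,\,y-tv_i/2).
\]
Split $G=G_++G_-$ according to the sign of $\chi(v_i)$. Then $G_+\in\cA_i$, and $G'\equiv G_+-G_-$ modulo $t\cA_{i-1}$. Put $X=(G+G')/2$ and $Y=(G-G')/2$. Then $X\in\cA_i$, while $Y$ has no constant term and $Y\equiv G_-$ modulo $t\cA_{i-1}$.

A product of two components of $G_-$ lies in $\cA_{i-1}$ and contains only characters with $\chi(v_i)=1$, so it lies in $\cA_i$. Hence all products of two components of $Y$ lie in $\cA_i$. By symmetry, $\mu(X+Y,X-Y)$ is even in $Y$. Its Taylor expansion in $Y$ now proves the claim.

Finally, $\gamma_\alpha[f](t)=G^{(L)}(\alpha,t,0)$. By the claim and \eqref{eq:hamming}, its coefficients of order at most $k$ do not depend on $\alpha$. So $S$ satisfies the sum rules of degree $k$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
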